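\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[On Ginibre's inequality for characters]{On Ginibre's inequality \\ for characters of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ginibre's inequality for positive definite functions on an abelian group is the
usual route to the second Griffiths inequality. We consider the problem of
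extending both inequalities to the characters of a noncommutative group. We
solve it for all groups of odd order, for all normally monomial groups (in
particular, all finite metabelian groups), for the simple groups of Lie type of
every rank over all sufficiently large finite fields, and for direct products of
these groups. This proves the corresponding cases of a conjecture of Bakry and
Huet. Each case follows from the positivity of a matrix formed from dimensions
of spaces of invariant tensors. For an arbitrary finite group we prove the
second Griffiths inequality when the Hamiltonian is a nonnegative combination of
permutation characters.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns two correlation inequalities for the characters of a finite
group~$G$. Let $\cP(G)$ be the cone of real positive definite class functions.
These are the nonnegative combinations of the functions $\re\chi$, where $\chi$
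is an irreducible character. Write $\av f$ for the mean of $f$ over $G$, and put
$\av f_H=\av{fe^H}/\av{e^H}$.

\emph{Ginibre's inequality} is the statement that
\begin{equation}\label{eq:gin}
\frac1{|G|^2}\sum_{g,h\in G}\ \prod_{i=1}^n\bigl(f_i(g)+\varepsilon_if_i(h)\bigr)\geqslant0
\end{equation}
for all $n$, all $f_1,\dotsc,f_n\in\cP(G)$ and all signs $\varepsilon_i=\pm1$.
It implies the \emph{second Griffiths inequality},
\begin{equation}\label{eq:gks}
\av{f_1f_2}_H\geqslant\av{f_1}_H\av{f_2}_H
\qquad\text{for all } f_1,f_2,H\in\cP(G).
\end{equation}

For $G=\{\pm1\}^m$, inequality~\eqref{eq:gks} is the theorem of
Griffiths~\cite{Griffiths} and of Kelly and Sherman~\cite{KS} on Ising
ferromagnets. In 1970 Ginibre~\cite{Ginibre} proved~\eqref{eq:gin} for compact
abelian groups, leaving the noncommutative case open. Some restriction on the
functions is needed there: Sylvester's counterexample~\cite{Sylvester} for spins
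on $S^3=SU(2)$ shows that \eqref{eq:gin} can fail for positive definite
functions on a compact group when they are not class functions.

Bakry and Echerbault~\cite{BE} studied~\eqref{eq:gks} for orthonormal bases with
nonnegative structure constants. Bakry and Huet~\cite[\S2.6]{BH} conjectured it
for a class of bases which contains the irreducible characters of every finite
group. We are concerned only with this case of their conjecture. To our
knowledge, it has been verified beyond abelian groups only in special examples,
such as the dihedral groups.

A finite group is \emph{normally monomial} if each irreducible character is
induced from a linear character of a normal subgroup. Every finite metabelian
group has this property. Examples are the metacyclic groups and the nilpotent
groups of class at most three. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $q_0$ such that Ginibre's
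inequality~\eqref{eq:gin} holds for:
\begin{itemize}
\item every group of odd order;
\item every normally monomial group;
\item every finite simple group of Lie type over $\bF_q$ with $q\geqslant q_0$,
of any rank;
\item every direct product of finitely many of these groups.
\end{itemize}
\end{thm}

The problem is restated in terms of invariant tensors in \S\ref{sec:inv}. The
three families need different arguments, which are given in \S\ref{sec:odd},
\S\ref{sec:mon} and \S\ref{sec:lie}.

\begin{cor}\label{cor:gks}
The second Griffiths inequality~\eqref{eq:gks} holds for all the groups in
Theorem~\ref{thm:main}.
\end{cor}

There is also a consequence for tensor powers. Let $V$ be a self-dual
representation of $G$, and let $a_\chi(n)$ be the multiplicity of the
irreducible character $\chi$ in $V^{\otimes n}$. This number counts walks of
length $n$ in the McKay graph of $V$ from the trivial character to $\chi$. Put
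$E_\chi(t)=\sum_na_\chi(n)t^n/n!$.

\begin{cor}\label{cor:walk}
For the groups in Theorem~\ref{thm:main}, the series $E_\chi'E_1-E_\chi E_1'$
has nonnegative coefficients. In particular, $E_\chi(t)/E_1(t)$ is nondecreasing
for $t\geqslant0$.
\end{cor}

The analogous monotonicity for Cayley graphs holds for abelian
groups~\cite{Price} and fails in general~\cite{RS}.

In \S\ref{sec:perm} we remove all hypotheses on the group by restricting the
Hamiltonian~$H$.

\begin{thm}\label{thm:perm}
Let $G$ be any finite group and let $H$ be a nonnegative combination of
permutation characters. Then \eqref{eq:gks} holds for all $f_1,f_2\in\cP(G)$.
\end{thm}

These results fall short of a solution for all finite groups. We do not
prove \eqref{eq:gin}, or \eqref{eq:gks} with a general Hamiltonian, for
arbitrary $2$-groups or for the symmetric groups. We know of no finite group for
which either inequality fails.

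\section{Invariant theory}\label{sec:inv}
In this section we reduce Ginibre's inequality to the positivity of a matrix.
All groups are finite, and all representations are complex, finite-dimensional
and unitary. We write $[n]=\{1,\dotsc,n\}$ and $T^c=[n]\setminus T$.

For a complex function $f$ on $G$, put $f^{[1]}=f$ and $f^{[-1]}=\bar f$. For
$s,t\in\{\pm1\}^n$, put $D(s,t)=\{i: s_i\neq t_i\}$.

\begin{defn}\label{def:M}
Let $f_1,\dotsc,f_n$ be complex functions on $G$. For $s\in\{\pm1\}^n$ and
$T\subseteq[n]$ let
\[ N_s(T)=\Bigl\langle\prod_{i\in T}f_i^{[s_i]}\Bigr\rangle . \]
The \emph{splitting matrix} of $f_1,\dotsc,f_n$ has rows and columns indexed by
$\{\pm1\}^n$ and entries
\[ M(s,t)=N_s(D)\,N_s(D^c),\qquad D=D(s,t). \]
\end{defn}

\begin{ex}
Suppose that $f_i$ is the character of $V_i$. Replace $V_i$ by its dual whenever
$s_i=-1$. Then $N_s(T)$ is the dimension of the space of invariants in
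$\bigotimes_{i\in T}V_i$. The entry $M(s,t)$ is the dimension of the space of
tensors which are invariant under two separate actions of $G$, one on the
factors in $D$ and one on the remaining factors.
\end{ex}

For all the functions used below the numbers $N_s(T)$ are real. Then
$N_{-s}(T)=N_s(T)$ and $M$ is real and symmetric. The matrix $M$ is linear over
the real numbers in each $f_i$. It can also be written as
\begin{equation}\label{eq:kron}
M=\frac1{|G|^2}\sum_{g,h\in G}\ \bigotimes_{i=1}^nm_i(g,h),
\qquad
m_i(g,h)=\begin{pmatrix}f_i(g)&f_i(h)\\[2pt] \overline{f_i(h)}&\overline{f_i(g)}\end{pmatrix}.
\end{equation}

\begin{defn}
The group $G$ is a \emph{Ginibre group} if the splitting matrix of every finite
sequence of irreducible characters is positive semidefinite.
\end{defn}

\begin{lemma}\label{lem:matrix}
A Ginibre group satisfies~\eqref{eq:gin}.
\end{lemma}
\begin{proof}
By multilinearity we may take $f_i=\re\chi_i$ with $\chi_i$ irreducible. Let $M$
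be the splitting matrix of $\chi_1,\dotsc,\chi_n$. Put
$\varepsilon_T=\prod_{i\in T}\varepsilon_i$ and
$w(s)=\prod_{i:s_i=-1}\varepsilon_i$, so that $w(s)w(t)=\varepsilon_{D(s,t)}$.
Then
\begin{align*}
\sum_{s,t}w(s)M(s,t)w(t)
&=\sum_{T\subseteq[n]}\varepsilon_T\sum_sN_s(T)N_s(T^c)\\
&=2^n\sum_{T\subseteq[n]}\varepsilon_T
\Bigl\langle\prod_{i\in T}f_i\Bigr\rangle
\Bigl\langle\prod_{i\in T^c}f_i\Bigr\rangle .
\end{align*}
The last sum is the expansion of the left-hand side of~\eqref{eq:gin}.
\end{proof}

\begin{lemma}\label{lem:product}
The direct product of two Ginibre groups is a Ginibre group.
\end{lemma}
\begin{proof}
An irreducible character of the product has the form $\chi\otimes\psi$. The
splitting matrix of a sequence $(\chi_i\otimes\psi_i)$ is the entrywise product
of the splitting matrices of $(\chi_i)$ and $(\psi_i)$. It is positive
semidefinite by the Schur product theorem.
\end{proof}

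\subsection{Correlations}
In this subsection we deduce the two corollaries from~\eqref{eq:gin}. The first
deduction is Ginibre's.

\begin{proof}[Proof of Corollary~\ref{cor:gks}]
The quantity $2\av{e^H}^2\bigl(\av{f_1f_2}_H-\av{f_1}_H\av{f_2}_H\bigr)$ is
equal to
\[
\frac1{|G|^2}\sum_{g,h}\bigl(f_1(g)-f_1(h)\bigr)\bigl(f_2(g)-f_2(h)\bigr)e^{H(g)+H(h)} .
\]
Expand the exponential in powers of $H(g)+H(h)$. Each term is nonnegative
by~\eqref{eq:gin}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
The character $\psi$ of $V$ is real, so $\psi\in\cP(G)$ and
$E_\chi(t)=\av{e^{t\psi}\re\chi}$. In the previous proof take $f_1=\re\chi$,
$f_2=\psi$ and $H=t\psi$. The displayed expression becomes
$2(E_\chi'E_1-E_\chi E_1')$, and the terms of its expansion are the terms of its
Taylor series.
\end{proof}

\section{Groups of odd order}\label{sec:odd}
In this section we show that Ginibre's change of variables to a sum and a
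difference works without commutativity, provided that the functions are class
functions and that square roots are unique.

\begin{prop}\label{prop:odd}
Every group of odd order is a Ginibre group.
\end{prop}
\begin{proof}
Let $\rho_i$ be a representation with character $\chi_i$. For $s\in\{\pm1\}^n$
define the operator
\[ X_s=\frac1{|G|}\sum_{a\in G}\ \bigotimes_{i=1}^n\rho_i(a^{s_i}). \]
The Gram matrix of these operators has entries
\begin{equation}\label{eq:gram}
\tr(X_sX_t^*)=\frac1{|G|^2}\sum_{a,b\in G}\ \prod_{i=1}^n\chi_i(a^{s_i}b^{-t_i}).
\end{equation}
Put $g=ab^{-1}$ and $h=ab$. The element $a^{-1}b$ is conjugate to $g^{-1}$, and
$a^{-1}b^{-1}$ is conjugate to $h^{-1}$. Hence the $i$-th factor
in~\eqref{eq:gram} is $\chi_i^{[s_i]}(g)$ if $s_i=t_i$, and is
$\chi_i^{[s_i]}(h)$ otherwise.

We have $g^{-1}h=b^2$, and squaring is a bijection of $G$ because $|G|$ is odd.
So $(a,b)\mapsto(g,h)$ is a bijection of $G\times G$. Therefore
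$\tr(X_sX_t^*)=M(s,t)$, and $M$ is positive semidefinite.
\end{proof}

\section{Normally monomial groups}\label{sec:mon}
In this section we give a construction which does not need square roots. It
applies in every finite group, to a family of functions which need not be class
functions.

\begin{thm}\label{thm:normal}
Let $A_1,\dotsc,A_n$ be normal subgroups of $G$, and let
$\lambda_i\colon A_i\to\bC^\times$ be homomorphisms. Let $f_i$ be the extension
of $\lambda_i$ by zero to $G$. Then the splitting matrix of $f_1,\dotsc,f_n$ is
positive semidefinite.
\end{thm}

The case in which $G$ is abelian and every $A_i$ is equal to $G$ gives Ginibre's
theorem for finite groups.

\subsection{A cocycle}
In this subsection we prove Theorem~\ref{thm:normal}. For $T\subseteq[n]$ put
$A_T=\bigcap_{i\in T}A_i$, with $A_\emptyset=G$, and let
\[ \lambda^s_T=\prod_{i\in T}\lambda_i^{s_i}. \]
This is a linear character of $A_T$.

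Put $K=A_{[n]}$ and regard $B=G/K$ as a subgroup of $\prod_iG/A_i$. For an
element $u$ of this product, let $u_T$ agree with $u$ in the coordinates in $T$
and be trivial in the other coordinates. Then $A_T/K$ consists of the elements
of $B$ whose coordinates in $T$ are trivial.

Let $\Omega$ be the set of pairs $(s,u)\in\{\pm1\}^n\times B$ such that
$\lambda^s_{[n]}$ is trivial on $K$.

\begin{defn}
Let $x=(s,u)$ and $y=(t,v)$ be elements of $\Omega$, and let $D=D(s,t)$. We
write $x\sim y$ if
\begin{enumerate}
\item $\lambda^s_D$ is trivial on $K$;
\item $u_D\in B$;
\item $v=u_{D^c}\,u_D^{-1}$.
\end{enumerate}
In this case we put
\[ \eta(x,y)=\lambda^s_D(u_{D^c})\;\lambda^s_{D^c}(u_D). \]
\end{defn}

The number $\eta(x,y)$ is well defined. Indeed, $u_D\in A_{D^c}/K$ and
$u_{D^c}=uu_D^{-1}\in A_D/K$, and both characters are trivial on $K$. It has
modulus one.

\begin{lemma}\label{lem:cocycle}
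The relation $\sim$ is an equivalence relation. If $x\sim y\sim z$ then
\[ \eta(y,x)=\overline{\eta(x,y)}\qquad\text{and}\qquad
\eta(x,y)\,\eta(y,z)=\eta(x,z). \]
\end{lemma}
\begin{proof}
Reflexivity is clear. If $x=(s,u)\sim y=(t,v)$ and $D=D(s,t)$, then
\[
\lambda^t_D=(\lambda^s_D)^{-1},\quad \lambda^t_{D^c}=\lambda^s_{D^c},\quad
v_D=u_D^{-1},\quad v_{D^c}=u_{D^c}.
\]
This gives $y\sim x$ and the first identity.

Suppose also that $y\sim z=(r,w)$, and put $D'=D(t,r)$. Divide $[n]$ into the
four sets
\[
O=(D\cup D')^c,\quad P=D\setminus D',\quad Q=D'\setminus D,\quad R=D\cap D',
\]
some of which may be empty. Then $D(s,r)=P\cup Q$. Write $\lambda_X$ for
$\lambda^s_X$. The elements $u_O,u_P,u_Q,u_R$ commute with each other, and
$v=u_Ou_P^{-1}u_Qu_R^{-1}$.

The characters $\lambda^s_D=\lambda_P\lambda_R$ and
$\lambda^t_{D'}=\lambda_Q\lambda_R^{-1}$ are trivial on $K$, so
$\lambda_P\lambda_Q$ is trivial on $K$. Next, $u_Pu_Q=u_Dv_{D'}$ lies in $B$.
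Finally, $w=u_Ou_R(u_Pu_Q)^{-1}$. Hence $x\sim z$.

Choose $a,b,c\in G$ whose images in $B$ are, respectively,
\[ u_{D^c}=u_Ou_Q,\qquad u_D=u_Pu_R,\qquad v_{D'}=u_Qu_R^{-1}, \]
and put $k=ac^{-1}b^{-1}$. The trivial coordinates of the images give the last
column of the following table.
\[
\begin{array}{c|c|c}
\text{element}&\text{image in }B&\text{lies in}\\ \hline
a&u_Ou_Q&A_P\cap A_R\\
b&u_Pu_R&A_O\cap A_Q\\
k&u_Ou_P^{-1}&A_Q\cap A_R\\
c&u_Qu_R^{-1}&A_O\cap A_P\\
ac^{-1}&u_Ou_R&A_P\cap A_Q\\
bc&u_Pu_Q&A_O\cap A_R
\end{array}
\]
Using these representatives, we have
\begin{align*}
\eta(x,y)&=\lambda_P(a)\,\lambda_R(a)\,\lambda_O(b)\,\lambda_Q(b),\\
\eta(y,z)&=\lambda_Q(k)\,\lambda_R(k)^{-1}\,\lambda_O(c)\,\lambda_P(c)^{-1},\\
\eta(x,z)&=\lambda_P(ac^{-1})\,\lambda_Q(ac^{-1})\,\lambda_O(bc)\,\lambda_R(bc).
\end{align*}
Each $\lambda_X$ is a homomorphism on $A_X$. So the product of the first two
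lines is
\[ \lambda_P(ac^{-1})\,\lambda_Q(kb)\,\lambda_O(bc)\,\lambda_R(k^{-1}a). \]
This is the third line, because $kb=ac^{-1}$ and $k^{-1}a=bc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Extend $\eta$ by zero to all pairs of elements of $\{\pm1\}^n\times B$. Choose a
point $x_0$ in an equivalence class. By Lemma~\ref{lem:cocycle} we have
$\eta(x,y)=\eta(x,x_0)\overline{\eta(y,x_0)}$ for all $x,y$ in this class. Thus
the matrix $\eta$ is a direct sum of positive semidefinite matrices of rank one
and a zero matrix. It is therefore enough to show that
\begin{equation}\label{eq:blocks}
M(s,t)=\frac1{|B|^2}\sum_{u,v\in B}\eta\bigl((s,u),(t,v)\bigr).
\end{equation}

Put $D=D(s,t)$. By Definition~\ref{def:M},
\[
M(s,t)=\frac1{|G|^2}\sum_{g\in A_D}\lambda^s_D(g)\sum_{h\in A_{D^c}}\lambda^s_{D^c}(h).
\]
If $\lambda^s_D$ or $\lambda^s_{D^c}$ is nontrivial on $K$, then both sides
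of~\eqref{eq:blocks} vanish. Otherwise $\lambda^s_{[n]}$ and $\lambda^t_{[n]}$
are trivial on $K$, and
\[
M(s,t)=\frac1{|B|^2}\sum_{g\in A_D/K}\ \sum_{h\in A_{D^c}/K}\lambda^s_D(g)\,\lambda^s_{D^c}(h).
\]
The map $(g,h)\mapsto u=gh$ is a bijection from these pairs to the elements
$u\in B$ with $u_D\in B$. Its inverse is $u\mapsto(u_{D^c},u_D)$. For each such
$u$ there is exactly one $v\in B$ with $(s,u)\sim(t,v)$, and for any other $u$
there is none. This proves~\eqref{eq:blocks}.
\end{proof}

\subsection{Induced characters}
In this subsection we apply Theorem~\ref{thm:normal} to class functions.

\begin{prop}\label{prop:mon}
Every normally monomial group is a Ginibre group.
\end{prop}
\begin{proof}
Let $\lambda$ be a linear character of a normal subgroup $A$. The induced
character vanishes outside $A$, and on $A$ it is a sum of $[G:A]$ conjugates of
$\lambda$. Hence every irreducible character is a sum of functions of the kind
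in Theorem~\ref{thm:normal}. The splitting matrix is additive in each function,
so it is a sum of positive semidefinite matrices.
\end{proof}

The next lemma is classical, see~\cite{Basmaji}. We include the short proof.

\begin{lemma}
Every finite metabelian group is normally monomial.
\end{lemma}
\begin{proof}
Let $\rho$ be an irreducible representation. Passing to a quotient, we may
assume that it is faithful. Let $A$ be maximal among the abelian subgroups
containing the commutator subgroup $G'$. Then $A$ is normal. Let $\lambda$ be a
linear constituent of $\rho|_A$ and let $I$ be its stabiliser in $G$.

Since $I$ contains $G'$ it is normal, so it fixes every conjugate of $\lambda$.
Thus $I$ preserves each isotypic component of $\rho|_A$. The group $A$ acts by
scalars on these components, so $I$ centralises $A$. The maximality of $A$ gives
$I=A$. By Clifford's theorem, $\rho$ is induced from~$\lambda$.
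\end{proof}

\section{Groups of Lie type}\label{sec:lie}
In this section $G$ is a nontrivial group and $d$ is the least degree of a
nontrivial irreducible character. We treat short sequences of characters by
decomposing the invariant tensors, and long sequences by estimating character
values. For groups of Lie type over large fields the two ranges overlap.

\subsection{Connected invariants}
Let $V_1,\dotsc,V_n$ be representations of $G$. For $S\subseteq[n]$, let
$\Inv(S)$ be the space of invariants in $V_S=\bigotimes_{i\in S}V_i$.

\begin{defn}
For a nonempty set $B\subseteq[n]$, the space $C(B)$ of \emph{connected
invariants} is the orthogonal complement in $\Inv(B)$ of the sum of the
subspaces $\Inv(X)\otimes\Inv(B\setminus X)$, where
$\emptyset\neq X\subsetneq B$.
\end{defn}

The following estimate is of the same nature as the mixing estimates for
quasirandom groups in~\cite{Gowers}.

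\begin{lemma}\label{lem:angle}
Let $B,B'$ be distinct subsets of $S$ with $B\cap B'\neq\emptyset$. If
$v\in C(B)\otimes\Inv(S\setminus B)$ and
$v'\in C(B')\otimes\Inv(S\setminus B')$, then their inner product satisfies
$|(v,v')|\leqslant\|v\|\,\|v'\|/d$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $X=B\cap B'$ is a proper subset of $B$. Put
$Z=B'\setminus B$. For $Y\subseteq S$, let $\rho_Y$ be the action of $G$ on
$V_S$ through the factors in $Y$, and let $P^Y_\chi$ be its isotypic
projections. Since $P_1^{B'}v'=v'$, it is enough to bound
\[
\|P^{B'}_1v\|^2=\frac1{|G|}\sum_{g\in G}\bigl(\rho_X(g)\rho_Z(g)v,v\bigr).
\]

For $k\in G$, the operator $\rho_B(k)$ fixes $v$, commutes with $\rho_Z(g)$, and
conjugates $\rho_X(g)$ to $\rho_X(kgk^{-1})$. So we may replace $\rho_X(g)$ by
\[
\frac1{|G|}\sum_{k\in G}\rho_X(kgk^{-1})=\sum_\chi\frac{\chi(g)}{\chi(1)}P^X_\chi .
\]
The mean of $\chi(g)\rho_Z(g)$ is $P^Z_{\bar\chi}/\chi(1)$. Hence
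\[
\|P^{B'}_1v\|^2=\sum_\chi\frac{\|P^X_\chi P^Z_{\bar\chi}v\|^2}{\chi(1)^2}
\leqslant\sum_\chi\frac{\|P^X_\chi v\|^2}{\chi(1)^2}.
\]
On $\Inv(B)$, the operator $P^X_1$ is the orthogonal projection onto
$\Inv(X)\otimes\Inv(B\setminus X)$. It therefore annihilates $C(B)$, and
$P^X_1v=0$. The remaining terms add up to at most $\|v\|^2/d^2$.
\end{proof}

\begin{lemma}\label{lem:cumulant}
If $2^{n-1}\leqslant d$ then, for all $S\subseteq[n]$,
\[ \dim\Inv(S)=\sum_\pi\prod_{B\in\pi}\dim C(B), \]
where the sum is over the set partitions $\pi$ of $S$.
\end{lemma}
\begin{proof}
The case $S=\emptyset$ is trivial, so fix $j\in S$. The formula follows by
induction on $|S|$ from the decomposition
\begin{equation}\label{eq:direct}
\Inv(S)=\bigoplus_{j\in B\subseteq S}C(B)\otimes\Inv(S\setminus B).
\end{equation}

By definition, $\Inv(S)$ is spanned by $C(S)$ and the spaces
$\Inv(X)\otimes\Inv(S\setminus X)$ with $j\in X\subsetneq S$. Applying
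\eqref{eq:direct} inductively to each such $X$ shows that the summands
in~\eqref{eq:direct} span $\Inv(S)$.

There are $2^{|S|-1}\leqslant d$ summands. Choose unit vectors from distinct
summands. By Lemma~\ref{lem:angle}, the off-diagonal entries in a row of their
Gram matrix have total modulus at most $(d-1)/d<1$. So this matrix is invertible
and the sum is direct.
\end{proof}

\begin{prop}\label{prop:short}
If $2^{n-1}\leqslant d$, then the splitting matrix of any $n$ characters of $G$
is positive semidefinite.
\end{prop}
\begin{proof}
Let $c_s(B)$ be the dimension of $C(B)$ after $V_i$ has been replaced by its
dual for each $i$ with $s_i=-1$. It depends only on the restriction $s|_B$, and
complex conjugation shows that $c_{-s}(B)=c_s(B)$. Define a matrix indexed by
$\{\pm1\}^B$ by
\[
M_B(s,t)=\begin{cases}c_s(B)&\text{if }t=\pm s,\\0&\text{otherwise.}\end{cases}
\]
It is a direct sum of nonnegative multiples of
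$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so it is positive
semidefinite.

Apply Lemma~\ref{lem:cumulant} to $D=D(s,t)$ and to $D^c$. A pair of partitions
of these two sets is the same as a partition of $[n]$ such that $t|_B=\pm s|_B$
for every block $B$. Hence
\[ M=\sum_\pi\ \bigotimes_{B\in\pi}M_B, \]
where the sum is over all set partitions of $[n]$. Each term is positive
semidefinite.
\end{proof}

\subsection{Character ratios}
In this subsection we deal with long sequences and complete the proof of
Theorem~\ref{thm:main}. For $g\in G$, let $\alpha(g)$ be the maximum of
$|\chi(g)|/\chi(1)$ over the nontrivial irreducible characters.

\begin{prop}\label{prop:criterion}
Suppose that $\alpha(g)\leqslant1/9$ for all $g\neq1$, and that
\begin{equation}\label{eq:hyp}
\sum_{g\neq1}\alpha(g)^{(\log_2d)/2}\leqslant1 .
\end{equation}
Then $G$ is a Ginibre group.
\end{prop}
\begin{proof}
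Let $\chi_1,\dotsc,\chi_n$ be irreducible characters. Inserting the trivial
character in a sequence replaces the splitting matrix by its tensor product with
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. So we may assume
that every $\chi_i$ is nontrivial. By Proposition~\ref{prop:short} we may also
assume that $n\geqslant\log_2d$. We use~\eqref{eq:kron} with
$f_i=\chi_i/\chi_i(1)$, which changes $M$ only by a positive factor.

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
$m_i(h,g)=m_i(g,h)J$, so $M=MJ^{\otimes n}$. As $M$ is real and symmetric, it is
enough to show that $w^{\mathsf T}Mw\geqslant0$ for real unit vectors $w$ with
$J^{\otimes n}w=w$. For such a vector put
\[ F(g,h)=w^{\mathsf T}\Bigl(\bigotimes_im_i(g,h)\Bigr)w . \]
Then $F(g,h)=F(h,g)$.

The matrix $m_i(1,h)$ is Hermitian, with eigenvalues $1\pm|f_i(h)|$. Hence
$F(1,1)\geqslant0$, and $F(1,h)\geqslant(8/9)^n$ for $h\neq1$. In general
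$m_i(g,h)$ has operator norm at most $\alpha(g)+\alpha(h)$, so
\[ |F(g,h)|\leqslant(2\alpha(g))^n+(2\alpha(h))^n . \]
Use this last bound for the pairs with $g\neq1$ and $h\neq1$. Summing over all
pairs gives
\[
|G|^2\,w^{\mathsf T}Mw\geqslant2(|G|-1)\Bigl(\frac89\Bigr)^n
\biggl(1-\sum_{g\neq1}\Bigl(\frac{9\alpha(g)}4\Bigr)^n\biggr).
\]
For $g\neq1$ we have $9\alpha(g)/4\leqslant\alpha(g)^{1/2}\leqslant1$. Since
$n\geqslant\log_2d$, the last sum is at most $1$ by~\eqref{eq:hyp}.
\end{proof}

To verify these hypotheses we use the following known bounds. Let $G$ be a
finite simple group of Lie type over $\bF_q$, and let $r$ be the rank of the
ambient algebraic group. Let $k(G)$ be the number of conjugacy classes and let
$g^G$ be the class of $g$. There are absolute constants $c_1,c_2,c_3>0$ such
that
\begin{equation}\label{eq:sizes}
|G|\leqslant q^{c_1r^2},\qquad d\geqslant q^{c_2r},\qquad k(G)\leqslant q^{c_3r}.
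\end{equation}
The first bound comes from the order formulae, the second from Landazuri and
Seitz~\cite{LS}, and the third from Liebeck and Pyber~\cite{LP}.

\begin{thm}[{Larsen and Tiep \cite[Theorem~A]{LT}}]\label{thm:LT}
There is an absolute constant $c>0$ such that, for every finite quasisimple
group $G$ of Lie type, every irreducible character $\chi$ and every $g\in G$,
\[ |\chi(g)|\leqslant\chi(1)^{\,1-c\log|g^G|/\log|G|}. \]
\end{thm}

\begin{prop}\label{prop:lie}
There is an absolute constant $q_0$ such that every finite simple group of Lie
type over $\bF_q$ with $q\geqslant q_0$ is a Ginibre group.
\end{prop}
\begin{proof}
Put $\ell=c(\log d)^2/\log|G|$, using natural logarithms. By~\eqref{eq:sizes},
\[ \ell\geqslant\frac{c\,c_2^2}{c_1}\log q, \]
so $\ell$ tends to infinity with $q$, uniformly in $r$. Theorem~\ref{thm:LT}
gives
\[ \alpha(g)\leqslant d^{\,-c\log|g^G|/\log|G|}=|g^G|^{-\ell/\log d}. \]

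If $g\neq1$, the permutation representation on $g^G$ has a nontrivial
constituent, so $|g^G|\geqslant d$. Hence $\alpha(g)\leqslant e^{-\ell}$, which
is at most $1/9$ when $\ell\geqslant3$. Moreover,
\[
\alpha(g)^{(\log_2d)/2}\leqslant|g^G|^{-\ell/(2\log2)}\leqslant|g^G|^{-\ell/2}.
\]
Grouping the elements into conjugacy classes, we obtain for $\ell\geqslant3$
\[
\sum_{g\neq1}\alpha(g)^{(\log_2d)/2}\leqslant k(G)\,d^{\,1-\ell/2}
\leqslant d^{\,c_3/c_2+1-\ell/2}.
\]
So Proposition~\ref{prop:criterion} applies as soon as
$\ell\geqslant3+2c_3/c_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups in the first three families are Ginibre groups by
Propositions~\ref{prop:odd}, \ref{prop:mon} and~\ref{prop:lie}. So are their
direct products, by Lemma~\ref{lem:product}. Inequality~\eqref{eq:gin} follows
from Lemma~\ref{lem:matrix}.
\end{proof}

\section{Permutation characters}\label{sec:perm}
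In this section we prove Theorem~\ref{thm:perm}. The method is the
random-cluster expansion of Fortuin and Kasteleyn~\cite{FK}, with intersections
of subgroups in place of clusters. For its use in proving correlation
inequalities for the Potts model, see~\cite{Grimmett}.

We need the FKG inequality~\cite{FKG}. Let $p$ be a strictly positive
probability distribution on the subsets of a finite set, and suppose that
\begin{equation}\label{eq:fkg}
p(S\cup T)\,p(S\cap T)\geqslant p(S)\,p(T)\qquad\text{for all }S,T.
\end{equation}
Then any two nondecreasing functions have nonnegative covariance under~$p$.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
A permutation character is the sum of the indicator functions of the point
stabilisers. So $H=\sum_{i=1}^mt_i\mathbf 1_{A_i}$, where $t_i>0$ and the $A_i$
are subgroups. Put $A_S=\bigcap_{i\in S}A_i$, with $A_\emptyset=G$. Then
\[
e^H=\prod_{i=1}^m\bigl(1+(e^{t_i}-1)\mathbf 1_{A_i}\bigr)
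=\sum_{S\subseteq[m]}\mathbf 1_{A_S}\prod_{i\in S}(e^{t_i}-1).
\]
Let $\mu_S(f)$ be the mean of $f$ over $A_S$. It follows that
$\av f_H=\sum_Sp(S)\mu_S(f)$, where $p$ is the probability distribution
proportional to $|A_S|\prod_{i\in S}(e^{t_i}-1)$.

The product set $A_SA_T$ is contained in $A_{S\cap T}$. Hence
\[
|A_S|\,|A_T|=|A_S\cap A_T|\,|A_SA_T|\leqslant|A_{S\cup T}|\,|A_{S\cap T}|,
\]
and $p$ satisfies~\eqref{eq:fkg}.

By bilinearity we may assume that $f_1,f_2$ are the characters of self-dual
representations $V_1,V_2$. Then $\mu_S(f_j)=\dim V_j^{A_S}$, which is a
nondecreasing function of $S$. The inclusion
$V_1^{A_S}\otimes V_2^{A_S}\subseteq(V_1\otimes V_2)^{A_S}$ gives
$\mu_S(f_1f_2)\geqslant\mu_S(f_1)\mu_S(f_2)$. Therefore
\[
\av{f_1f_2}_H\geqslant\sum_Sp(S)\,\mu_S(f_1)\,\mu_S(f_2)
\geqslant\av{f_1}_H\av{f_2}_H,
\]
where the second step is the FKG inequality.
\end{proof}

\begin{thebibliography}{99}

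\bibitem{BE}
D.~Bakry and M.~Echerbault, \emph{Sur les in\'egalit\'es GKS}, S\'eminaire de
Probabilit\'es XXX, Lecture Notes in Math. 1626, Springer, 1996, 178--206.

\bibitem{BH}
D.~Bakry and N.~Huet, \emph{The hypergroup property and representation of Markov
kernels}, S\'eminaire de Probabilit\'es XLI, Lecture Notes in Math. 1934,
Springer, 2008, 295--347. arXiv:math/0601605.

\bibitem{Basmaji}
B.~G.~Basmaji, \emph{Monomial representations and metabelian groups}, Nagoya
Math. J. \textbf{35} (1969), 99--107.

\bibitem{FK}
C.~M.~Fortuin and P.~W.~Kasteleyn, \emph{On the random-cluster model.~I},
Physica \textbf{57} (1972), 536--564.

\bibitem{FKG}C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, \emph{Correlation inequalities on
some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{Ginibre}
J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math.
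Phys. \textbf{16} (1970), 310--328.

\bibitem{Gowers}
W.~T.~Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17}
(2008), 363--387.

\bibitem{Griffiths}
R.~B.~Griffiths, \emph{Correlations in Ising ferromagnets.~I}, J. Math. Phys.
\textbf{8} (1967), 478--483.

\bibitem{Grimmett}
G.~R.~Grimmett, \emph{Correlation inequalities for the Potts model}, Math. Mech.
Complex Syst. \textbf{4} (2016), 327--334.

\bibitem{KS}
D.~G.~Kelly and S.~Sherman, \emph{General Griffiths' inequalities on
correlations in Ising ferromagnets}, J. Math. Phys. \textbf{9} (1968), 466--484.

\bibitem{LS}
V.~Landazuri and G.~M.~Seitz, \emph{On the minimal degrees of projective
representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974),
418--443.

\bibitem{LT}
M.~Larsen and P.~H.~Tiep, \emph{Uniform character bounds for finite classical
groups}, Ann. of Math. (2) \textbf{200} (2024), 1--70.

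\bibitem{LP}
M.~W.~Liebeck and L.~Pyber, \emph{Upper bounds for the number of conjugacy
classes of a finite group}, J. Algebra \textbf{198} (1997), 538--562.

\bibitem{Price}
T.~M.~Price, \emph{An inequality for the heat kernel on an Abelian Cayley
graph}, Electron. Commun. Probab. \textbf{22} (2017).

\bibitem{RS}
O.~Regev and I.~Shinkar, \emph{A counterexample to monotonicity of relative mass
in random walks}, Electron. Commun. Probab. \textbf{21} (2016).
arXiv:1506.08631.

\bibitem{Sylvester}
G.~S.~Sylvester, \emph{The Ginibre inequality}, Comm. Math. Phys. \textbf{73}
(1980), 105--114.

\end{thebibliography}

\end{document}
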